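\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Minimal degree and the $O(G)$ conjecture]{Minimal degree of right-resolving factor codes and the $O(G)$ conjecture without double edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A right-resolving homomorphism $\Phi: G \to H$ between strongly connected graphs induces a finite-to-one factor code. Its degree is the number of ergodic lifts, counted with multiplicity, of any fully supported ergodic measure. We determine the least degree that can be obtained by recoloring the edges of $G$, provided that the adjacency matrix of $H$ has no entry equal to $2$.
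As a consequence, the $O(G)$ conjecture of Ashley, Marcus and Tuncel and the bunchy factor conjecture of MacDonald hold for every strongly connected graph whose minimal right-resolving factor has no double edge. Both conjectures extend the road coloring theorem to graphs of non-constant out-degree.
We can also allow double edges over which at most three states branch; general double edges remain open.
Finally, we show that a coloring of least degree minimizes the number of ergodic lifts of all fully supported ergodic measures at once.
\end{abstract}

\maketitle

\section{Introduction}

The degree of a finite-to-one factor code controls how invariant measures lift. Yoo \cite{Yoo} assigned a multiplicity to each ergodic lift of an ergodic measure $\nu$ and showed that the multiplicities add up to the degree when $\nu$ has full support. That theory describes the measure fibers of a given code. Between two given shifts of finite type there are usually many codes, and it is natural to ask how small the degree and the measure fibers can be made.

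We study this question for codes induced by right-resolving graph homomorphisms, or \emph{right-resolvers}. A right-resolver $\Phi: G \to H$ colors the edges of $G$ by edges of $H$. If $H$ has parallel edges, their colors can be permuted independently at each state of $G$. We call the result a \emph{recoloring} of $\Phi$. The motivating example of \cite{Yoo} shows what a recoloring can do.

\begin{example}\label{ex:first}
Let $G$ have states $0,1$ and one edge $x \to y$ for each pair $(x,y)$. Let $H$ have one vertex and two loops $0,1$. If $x\to y$ receives the color $x+y \pmod 2$, the code has degree two. In this case the Bernoulli measures with weights $(p,1-p)$ and $(1-p,p)$ on state sequences have the same image. If we exchange the two colors at the state $1$, then $x \to y$ has the color $y$. The degree drops to one and every measure lifts uniquely.
\end{example}

When $H$ has a single vertex, finding the least degree is the road coloring problem of Adler, Goodwyn and Weiss \cite{AGW}. Trahtman \cite{Tra} proved that an aperiodic graph has a coloring of degree one. For a periodic graph the least degree is the period \cite{BP, BF}.

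The problem for general $H$ arose in the classification of one-sided Markov chains by Ashley, Marcus and Tuncel \cite{AMT}. They showed that every graph $G$ has a unique minimal right-resolving factor $M(G)$. They asked whether a strongly connected graph also has a unique minimal factor $O(G)$ under right-resolvers of degree one \cite[Question 4.6]{AMT}. This is known as the \emph{$O(G)$ conjecture}. It would simplify their isomorphism invariants, and it implies the road coloring theorem. MacDonald \cite{Mac} showed that it follows from the \emph{bunchy factor conjecture}. The latter says that $G$ has a degree one factor in which no state branches, meaning that parallel edges of $M(G)$ always lift to parallel edges.

Both conjectures are known when $M(G)$ is a single cycle with multiple edges \cite{Mac}. For other $M(G)$, the known results restrict the branching of $G$. Extending a case treated in \cite{AMT}, MacDonald proved them when at most one state branches over each family of parallel edges. Morrison \cite{Mor} proved them for weakly almost bunchy graphs, where over each such family at most one state has all its targets distinct. Morrison also proved the bunchy factor conjecture for bi-resolving graphs by adapting an argument of Kari \cite{Kari}.

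In this paper, we prove that \emph{both conjectures hold for every strongly connected graph $G$ such that the adjacency matrix of $M(G)$ has no entry equal to $2$} (Theorem~\ref{thm:OG}). There is no other restriction on the shape of $M(G)$ or on $G$. More generally, we find the least degree of a recoloring over any $H$ without double edges (Theorem~\ref{thm:min-degree}). We can also allow double edges over which at most three states branch, so the weakly almost bunchy case is included. We do not settle the conjectures for general double edges, and our theorems do not contain the earlier results on cycles and bi-resolving graphs when such edges are present.

As in \cite{CKK, Kari, Tra, Mac}, the task is to find a recoloring with a stable pair of distinct states. Trahtman does this by modifying the action of one color, a state at a time, until it has a unique tallest tree. Over a general $H$ the color must be replaced by a closed path. A useful closed path may have to cross the same family of parallel edges many times, and then one change of color alters its action in many places. We keep one of three parallel colors in reserve and use it for all crossings but one. This leaves a graph of out-degree two which need not be strongly connected, and Trahtman's conclusion can fail for such a graph. We show that it holds if the transition matrix has an eigenvalue that is not an algebraic integer. The main step is to choose the closed path and the reserved color so as to create such an eigenvalue.

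Section~\ref{sec:back} collects definitions and known facts. Section~\ref{sec:merge} introduces a lower bound for the degree and a factor common to all recolorings. Section~\ref{sec:trees} proves the eigenvalue criterion, and Section~\ref{sec:stable} constructs stable pairs. The main theorems are deduced in Section~\ref{sec:main}, and examples follow in Section~\ref{sec:ex}. Section~\ref{sec:measure} returns to invariant measures and their multiplicities.

\section{Background}\label{sec:back}

A \emph{graph} is a finite, directed, strongly connected graph with at least one edge. Loops and parallel edges are allowed. A \emph{right-resolver} $\Phi: G \to H$ is a surjective graph homomorphism that maps the edges leaving each vertex bijectively onto the edges leaving its image. We call the vertices of $G$ \emph{states}, and we write $V_i$ for the set of states over a vertex $i$ of $H$. If $x \in V_i$ and $u$ is a path in $H$ from $i$, then $u$ has a unique lift starting at $x$. Its terminal state is denoted by $x \cdot u$.

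A \emph{recoloring} of $\Phi$ is a right-resolver $G \to H$ with the same vertex map. A \emph{bundle} is a non-empty set consisting of all edges of $H$ from some vertex $i$ to some vertex $j$. A bundle with exactly two edges is a \emph{double edge}. A state $x \in V_i$ \emph{branches} over a bundle from $i$ if $x \cdot e \neq x \cdot e'$ for some $e, e'$ in it. Branching is unchanged by recoloring.

The \emph{degree} $d(\Phi)$ is the least value of $|V_i \cdot u|$ over all vertices $i$ and paths $u$ from $i$. If this value is attained, we call $u$ a \emph{minimal path} and $V_i \cdot u$ a \emph{minimal image}. Two states $x,y \in V_i$ form a \emph{stable pair}, written $x \sim_\Phi y$, if every path $u$ from $i$ has an extension $uu'$ with $x \cdot uu' = y \cdot uu'$. The pair is \emph{nontrivial} if $x \ne y$. Two sets are \emph{adjacent} if each has exactly one element outside the other.

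A \emph{congruence} is an equivalence relation on states that refines the partition into the sets $V_i$ and is preserved by the maps $x \mapsto x \cdot e$. Its quotient graph has the classes as vertices, and an edge $([x],e)$ from $[x]$ to $[x \cdot e]$ whenever $x \cdot e$ is defined. The map $\Phi$ factors through the quotient as a composition of two right-resolvers.

The next lemma is standard \cite{CKK, Tra, Mac}. We include the proof.

\begin{lemma}\label{lem:basic}
Let $\Phi: G \to H$ be a right-resolver.
\begin{enumerate}
\item Paths act injectively on minimal images and send them to minimal images. Every state lies in a minimal image.
\item For $x,y \in V_i$, we have $x \sim_\Phi y$ if and only if $x \cdot u = y \cdot u$ for all minimal paths $u$ from $i$.
\item If two minimal images in $V_i$ are adjacent, then there is a nontrivial stable pair.
\item Let $x, y \in V_i$. If there is a state $v$ such that $x \cdot u = v$ always implies $y \cdot u = v$, then $x \sim_\Phi y$.
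\item The relation $\sim_\Phi$ is a congruence, and the map $G \to G/{\sim_\Phi}$ has degree one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first sentence follows from the minimality of $d(\Phi)$. The second follows from the first and the strong connectedness of $G$.

(2) By (1), distinct elements of a minimal image never merge. Conversely, every path extends to a minimal path, because $H$ is strongly connected.

(3) Write the two sets as $C \cup \{x\}$ and $C \cup \{y\}$. A minimal path $u$ from $i$ maps both bijectively onto $V_i \cdot u$. Hence $x \cdot u = y \cdot u$, and (2) applies.

(4) Every path from $i$ extends to a path that takes $x$ to $v$.

(5) The relation is an equivalence by (2), and it is invariant by definition. Any two states of a class can be merged. Merging pairs repeatedly collapses the class to a single state.
\end{proof}

Let $X_G$ denote the edge shift of $G$, and let $\pi_\Phi: X_G \to X_H$ be the finite-to-one factor code induced by $\Phi$. A point is \emph{doubly transitive} if every allowed word occurs in it infinitely often in both directions. Under a finite-to-one factor code between irreducible shifts of finite type, a point is doubly transitive exactly when its image is \cite[Lemma 9.1.13]{LM}.

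\begin{lemma}\label{lem:degree}
Each doubly transitive point of $X_H$ has $d(\Phi)$ preimages under $\pi_\Phi$. The degree of a composition of right-resolvers is the product of their degrees.
\end{lemma}
\begin{proof}
Let $y$ be doubly transitive. The images of the words $y_s \cdots y_{t-1}$ decrease, as $s \to -\infty$, to a minimal image $U_t$. The edge $y_t$ maps $U_t$ bijectively onto $U_{t+1}$. The preimages of $y$ are the $d(\Phi)$ paths that run through these sets. The second statement follows by counting preimages.
\end{proof}

We write $K \le_R G$ if there is a right-resolver $G \to K$, and $K \le_S G$ if there is one of degree one. Both are partial orders on isomorphism classes of graphs.

\begin{theorem}[Theorem 3.2 and Corollary 3.3 in \cite{AMT}]\label{thm:MG}
Each graph $G$ has a unique $\le_R$-minimal factor $M(G)$. All right-resolvers $G \to M(G)$ have the same vertex map.
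\end{theorem}

A graph $G$ is \emph{bunchy} if none of its states branches over a bundle of $M(G)$. The bunchy factor conjecture asserts that for every $G$ there is a bunchy $K \le_S G$. The $O(G)$ conjecture asserts that $\{K : K \le_S G\}$ has a unique $\le_S$-minimal element.

\section{Merging number and canonical factor}\label{sec:merge}

This section introduces two objects that depend only on the vertex map of a right-resolver $\Phi: G \to H$. The first measures how far states can be merged if each may choose freely among parallel colors.

\begin{definition}
The \emph{merging number} $c(\Phi)$ is the least size of a set $U$ of states with the following property. There is a sequence $i_0, \dots, i_n$ of vertices of $H$ such that every state of $V_{i_0}$ is the start of a path in $G$ that lies over $i_0, \dots, i_n$ and ends in $U$.
\end{definition}

If $H$ has one vertex, then $c(\Phi)$ is the period of $G$.

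\begin{lemma}\label{lem:merge}
\begin{enumerate}
\item Every recoloring of $\Phi$ has degree at least $c(\Phi)$. If no state branches, then $d(\Phi) = c(\Phi)$.
\item If $\Phi = \Delta \circ \Psi$ for right-resolvers $\Psi: G \to K$ and $\Delta: K \to H$, then $c(\Delta) \le c(\Phi)$. Over each bundle of $H$, the graph $K$ has at most as many branching states as $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A minimal image has the property required of $U$. If no state branches, then the end of a path in $G$ is determined by its start and by $i_0,\dots,i_n$. In that case every admissible $U$ contains a set $V_{i_0} \cdot u$.

(2) The image under $\Psi$ of an admissible set is admissible. If a state of $K$ branches over a bundle, so does each of its preimages.
\end{proof}

The second object is the relative version of MacDonald's maximal bunchy factor \cite{Mac}. Let $\approx$ be the smallest equivalence relation on states with the following property:
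\begin{equation}\label{eq:closure}
\parbox{0.8\textwidth}{if $x \approx y$, and $x \to x'$ and $y \to y'$ are edges such that $x'$ and $y'$ lie over the same vertex of $H$, then $x' \approx y'$.}
\end{equation}
The partition into the sets $V_i$ has this property, so $\approx$ refines it. Hence $\approx$ is a congruence for every recoloring. The class $[x \cdot e]$ depends only on $[x]$ and the terminal vertex of $e$. It follows that the quotient graph $B$ and the induced right-resolver $\Theta: B \to H$ are the same for all recolorings, and that no state of $B$ branches. We call $B$ the \emph{canonical factor}. Each recoloring $\Phi'$ factors as
\[ \Phi' = \Theta \circ \Psi_{\Phi'}, \qquad \Psi_{\Phi'}: G \to B. \]
When $H = M(G)$, the graph $B$ is bunchy and is denoted by $B(G)$.

\section{Tallest trees and eigenvalues}\label{sec:trees}

Here we extend Trahtman's argument to systems of out-degree two that are not strongly connected. Maps are written on the right.

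A \emph{binary system} is a finite non-empty set $Q$ in which each element has an unordered pair of \emph{successors} in $Q$, possibly equal. Its \emph{transition matrix} $P$ is that of the random walk which picks each of the two successors with probability $\frac12$. A \emph{choice map} is a map $f: Q \to Q$ such that $xf$ is a successor of $x$ for all $x$.

For a choice map $f$, the \emph{level} of $x$ is the least $n \ge 0$ such that $xf^n$ is periodic. This point $xf^n$ is the \emph{root} of $x$. The \emph{height} $h(f)$ is the largest level. We say that $f$ has a \emph{unique tallest tree} if $h(f) \ge 1$ and all elements of level $h(f)$ have the same root. The next two lemmas rearrange the case analysis of \cite{Tra} so that connectedness is not used.

\begin{lemma}\label{lem:jump}
If two choice maps $f, f'$ differ at only one element $v$ and $h(f') > h(f)$, then $f'$ has a unique tallest tree.
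\end{lemma}
\begin{proof}
Let $p$ have $f'$-level $L = h(f')$, and let $r$ be its $f'$-root. The $f'$-orbit of $p$ contains $v$, since otherwise $p$ would have $f$-level $L$ too. If $v$ is not $f'$-periodic, then $r$ is the $f'$-root of $v$, which does not depend on $p$.

Now suppose $v$ lies on a cycle $C'$ of $f'$, so that $r \in C'$. Put $x = p f'^{L-1}$. The orbit from $p$ to $x$ avoids $C'$, and therefore $x = pf^{L-1}$ and $xf = r$. Since $L - 1 \ge h(f)$, the point $x$ lies on a cycle $C$ of $f$. The $f$-orbit of $r$ follows $C'$ until it reaches $v$. Hence $C$ is the $f$-cycle of $v$. List its elements as $vf, vf^2, \dots, v$. Once this list enters $C'$, it stays in $C'$. Since $x \notin C'$ and $xf = r \in C'$, the root $r$ is the first element of the list that lies in $C'$. Again it does not depend on $p$.
\end{proof}

\begin{lemma}\label{lem:tree}
Suppose that every element of $Q$ is a successor, that no two elements have the same pair of successors, and that some element has two distinct successors. Then some choice map has a unique tallest tree.
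\end{lemma}
\begin{proof}
Any two choice maps are connected by a sequence of changes at single elements. By Lemma~\ref{lem:jump}, it is enough to show that the height is not constant. Suppose all choice maps have height $L$. Changing one value of a permutation destroys injectivity, so $L \ge 1$. Call a choice map \emph{full} if it has the largest possible number of periodic points.

Let $f$ be full, let $p$ have level $L$ and root $r$, and let $s$ be any element of which $p$ is a successor. We claim that
\begin{equation}\label{eq:claim}
s \text{ is $f$-periodic and } sf^{L+1} = r .
\end{equation}
We have $sf \ne p$, since there is no element of level $L+1$. Let $f'$ be obtained from $f$ by sending $s$ to $p$. If $s$ is not on the $f$-orbit of $p$, then $s$ has $f'$-level $L+1$, which is impossible. If $s$ is one of $p, pf, \dots, pf^{L-1}$, then $f'$ has all the cycles of $f$ and one more, contrary to fullness. So $s$ lies on the $f$-cycle of $r$. Let $t \ge 0$ be least with $sf^{t+1} = r$. In passing from $f$ to $f'$, the $L$ points $p, \dots, pf^{L-1}$ become periodic, and the $t$ points $sf, \dots, sf^t$ cease to be periodic. No other point changes status. Fullness gives $t \ge L$. The $f'$-level of $sf$ is then $t$, so $t = L$. This proves \eqref{eq:claim}. It also shows that $f'$ is full and that $sf$ has $f'$-level $L$ and $f'$-root $r$.

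The distinct elements $x = pf^{L-1}$ and $y = (sf)f'^{L-1}$ both have $r$ as a successor. They do not have the same pair of successors, so one of them has a successor $r' \ne r$. After replacing $(f,p)$ by $(f', sf)$ if necessary, we may assume that it is $x$. Let $f''$ be obtained from $f$ by sending $x$ to $r'$. All cycles of $f$ survive, and by fullness $f''$ has no others. So $f''$ is full, and $p$ has $f''$-level at least $L$. Its level is therefore $L$ and its root is $r'$. Applying \eqref{eq:claim} to $f$ and to $f''$ gives $r = sf^{L+1} = sf''^{L+1} = r'$, a contradiction.
\end{proof}

A \emph{labeling} of a binary system is a pair of maps $a, b: Q \to Q$ such that $xa, xb$ is the pair of successors of $x$ for all $x$. An \emph{invariant cover} for the labeling is a family of subsets with union $Q$, such that each of $a$ and $b$ maps every member injectively onto a member.

\begin{theorem}\label{thm:eigen}
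Let $Q$ be a binary system with $\det(I - zP) \notin \mathbb Z[z]$. Then $Q$ has a labeling for which every invariant cover contains two adjacent sets.
\end{theorem}
\begin{proof}
We prove a stronger statement by induction on $|Q|$. There is a labeling such that, for each invariant cover $\mathcal U$, there are $U, U' \in \mathcal U$ and $\omega \in \{a,b\}^{\mathbb N}$ for which $U\omega_1 \cdots \omega_n$ and $U'\omega_1 \cdots \omega_n$ are adjacent for all $n \ge 0$. We will use the following observation. If a map is injective on each of two adjacent sets, then their images are equal or adjacent.

\emph{Case 1: the set $Q'$ of all successors is smaller than $Q$.} Then $Q'$ is a binary system. It has the same determinant, because the columns of $P$ outside $Q'$ vanish. Take the labeling of $Q'$ given by induction and extend it arbitrarily. Every element of $Q'$ lies in a set $Ua$ or $Ub$ with $U \in \mathcal U$. So the members of $\mathcal U$ contained in $Q'$ form an invariant cover of $Q'$, and we are done.

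\emph{Case 2: two distinct elements have the same pair of successors.} Identify them to get a binary system $\bar Q$ and a quotient map $q: Q \to \bar Q$. Let $R$ be the $0$-$1$ matrix of $q$, and let $S$ be the matrix whose row $xq$ is the row $x$ of $P$. Then $P = RS$ and $\bar P = SR$, so the determinant is unchanged.

Let $\bar a, \bar b$ be the labeling of $\bar Q$ given by induction. Each element of $\bar Q$ has a well-defined pair of successors in $Q$. Ordering these pairs gives maps $\tilde a, \tilde b: \bar Q \to Q$ with $\tilde a q = \bar a$ and $\tilde b q = \bar b$. Label $Q$ by $a = q \tilde a$ and $b = q \tilde b$. Then $aq = q\bar a$ and $bq = q \bar b$.

Let $\mathcal U$ be an invariant cover of $Q$. Since $a$ factors through $q$, the map $q$ is injective on each member. Hence $\{Uq : U \in \mathcal U\}$ is an invariant cover of $\bar Q$. Induction provides $Uq$, $U'q$ and $\omega$. For $n \ge 1$, the map $\omega_1 \cdots \omega_n$ on $Q$ factors through $q$. By the observation, $U\omega_1 \cdots \omega_n$ and $U'\omega_1 \cdots \omega_n$ are equal or adjacent. They are not equal, because their images in $\bar Q$ differ. So $U\omega_1$, $U'\omega_1$ and the shifted sequence have the required property.

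\emph{Case 3: neither of the above.} Since $P$ is not an integer matrix, some element has two distinct successors. Lemma~\ref{lem:tree} gives a choice map $a$ with a unique tallest tree, of height $L$ say. Let $b$ be the complementary choice map. Given $\mathcal U$, take a member $U_0$ containing an element of level $L$. It contains only one, because $a^L$ is injective on $U_0$. Hence $U = U_0 a^{L-1}$ has exactly one non-periodic element, and that element has level one. If $m \ge 1$ is a multiple of all cycle lengths of $a$, then $U' = Ua^m$ is adjacent to $U$.

Finally, any two distinct elements of $Q$ have distinct images under $a$ or under $b$. So for any two adjacent members, one of the letters keeps them adjacent. This defines $\omega$ step by step.
\end{proof}

\section{Existence of stable pairs}\label{sec:stable}

We now show that branching can be converted into a stable pair. Throughout the section $\Phi: G \to H$ is a right-resolver. We write $\delta_x$ for the unit row vector at $x$, and we identify maps between finite sets with $0$-$1$ matrices acting on row vectors.

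Fix three distinct edges $e_1, e_2, e_3$ from $i$ to $j$ in $H$. The \emph{targets} of $x \in V_i$ are $x\cdot e_1$, $x \cdot e_2$ and $x \cdot e_3$. Let $N \subset V_i$ be the set of states whose targets are not all equal, and assume $N \ne \emptyset$. A \emph{selection} is a map $\eta: V_i \to V_j$ that sends each state to one of its targets. Let $\Sigma$ be the sum of the matrices of the three selections $x \mapsto x \cdot e_k$. For every selection $\eta$, the matrix $\frac12(\Sigma - \eta)$ is the average of two selections.

Let $\mathcal A$ be the set of maps $V_j \to V_i$ induced by paths from $j$ to $i$ that avoid $e_1,e_2,e_3$. The empty path is allowed if $i = j$. The set $\mathcal A$ is finite and non-empty, and we regard it as a totally ordered alphabet. Every path from $j$ to $i$ acts as a product
\begin{equation}\label{eq:product}
\alpha_1 \eta_1 \alpha_2 \cdots \eta_{n-1} \alpha_n
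\end{equation}
with $\alpha_t \in \mathcal A$ and selections $\eta_t$.

\begin{definition}
A \emph{link} is a triple $(v,u,v')$, with $v,v' \in N$ and $u = \alpha_1 \cdots \alpha_n$ a non-empty word over $\mathcal A$, such that
\begin{equation}\label{eq:link}
(\delta_p - \delta_q)\, \alpha_1 \eta_1 \alpha_2 \cdots \eta_{n-1} \alpha_n \, \delta_{v'}^{\top}
\end{equation}
is nonzero for some targets $p,q$ of $v$ and some selections $\eta_1, \dots, \eta_{n-1}$. A \emph{circuit} is a sequence of links $(v_k, u_k, v_{k+1})$, $1 \le k \le r$, with $r \ge 1$ and $v_{r+1} = v_1$. Its \emph{word} is $u_1 \cdots u_r$, and its \emph{length} is the length of this word.
\end{definition}

The number \eqref{eq:link} is always $0$ or $\pm 1$.

\begin{lemma}\label{lem:no-circuit}
If there is no circuit, then $\Phi$ has a nontrivial stable pair.
\end{lemma}
\begin{proof}
Some $v \in N$ is the start of no link. Let $p \ne q$ be targets of $v$. By \eqref{eq:product}, every path that takes $p$ to $v$ also takes $q$ to $v$. Apply Lemma~\ref{lem:basic}(4).
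\end{proof}

For the next three lemmas, assume that circuits exist. Let $\Lambda$ be the least length of a circuit, and let $r$ be the largest number of links in a circuit of length $\Lambda$. A circuit of length $\Lambda$ with $r$ links is called \emph{extremal}. The $r$ states of an extremal circuit are distinct, since a repetition would give a shorter circuit.

\begin{lemma}\label{lem:rigid}
Let $(v,u,v')$ be a link of an extremal circuit, and let $p,q$ be targets of $v$. Then \eqref{eq:link} does not depend on the selections.
\end{lemma}
\begin{proof}
Otherwise its value changes when a single $\eta_t$ is changed at a single state $y$, say from $q'$ to $p'$. Then $y \in N$, and the change in value is
\[ \bigl( (\delta_p - \delta_q) \alpha_1 \eta_1 \cdots \alpha_t \delta_y^\top \bigr) \bigl( (\delta_{p'} - \delta_{q'}) \alpha_{t+1} \eta_{t+1} \cdots \alpha_n \delta_{v'}^\top \bigr). \]
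Both factors are nonzero. So the link splits into two links through $y$ with the same total length. This contradicts the maximality of $r$.
\end{proof}

Fix an extremal circuit $(v_k, u_k, v_{k+1})_{1 \le k \le r}$ whose word $u$ is lexicographically least. Write $u = \alpha_0 \alpha_1 \cdots \alpha_{\Lambda-1}$, with indices in $\mathbb Z/\Lambda$. Let $\ell$ be the least period of this cyclic sequence, and put $m = \Lambda/\ell$. Let $\tau_k = |u_1 \cdots u_{k-1}|$ be the position of $v_k$, so that $\tau_1 = 0$.

A \emph{placement} is a map $\lambda$ from a non-empty subset of $\mathbb Z/\Lambda$ to $\{1,\dots,r\}$. It is \emph{linked} if
\[ (v_{\lambda(t)},\ \alpha_t \cdots \alpha_{t'-1},\ v_{\lambda(t')}) \]
is a link for each $t$ in its domain. Here $t'$ is the next element of the domain in cyclic order, taken with $t < t' \le t + \Lambda$. For $\rho \in \mathbb Z/\Lambda$, let $\lambda_\rho$ be the placement $\tau_k + \rho \mapsto k$.

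\begin{lemma}\label{lem:placement}
A linked placement that is onto $\{1,\dots,r\}$ equals $\lambda_\rho$ for some $\rho$, and its links form an extremal circuit. If its domain contains a multiple of $\ell$, then $\ell$ divides $\rho$.
\end{lemma}
\begin{proof}
The links form a circuit of length $\Lambda$ with at least $r$ links. So there are exactly $r$, the circuit is extremal, and each $k$ has a unique position $t_k$.

Consider one of these links, from $v_k$ to $v_{k'}$, with a word of length $n$. Let $n_0 \in \{1,\dots,\Lambda\}$ be congruent to $\tau_{k'} - \tau_k$. Following this link and returning to $v_k$ along the fixed circuit gives a circuit of length $n + \Lambda - n_0$. Hence $n \ge n_0$. Over all $r$ links, the numbers $n$ add up to $\Lambda$, and the numbers $n_0$ add up to a positive multiple of $\Lambda$. So $n = n_0$ for every link. It follows that $t_k - \tau_k$ is a constant $\rho$.

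The links are therefore $(v_k, u'_k, v_{k+1})$ with $|u'_k| = |u_k|$. Replacing $u_k$ by $u'_k$ in the fixed circuit gives an extremal circuit. By the choice of $u$, we have $u'_k \ge u_k$ lexicographically for every $k$. Now suppose $\ell$ divides $\tau_k + \rho$. Reading the cyclic word from that position gives
\[ u = u'_k \cdots u'_r u'_1 \cdots u'_{k-1} \ \ge\ u_k \cdots u_r u_1 \cdots u_{k-1} \ \ge\ u. \]
The last inequality holds because a rotation of an extremal circuit is extremal. So $u$ equals its rotation by $\tau_k$. Hence $\ell$ divides $\tau_k$, and therefore also $\rho$.
\end{proof}

For a selection $\eta$, define a stochastic matrix on $V_i$ by
\[ P_\eta = \tfrac12(\Sigma - \eta)\, \alpha_0\, \eta\, \alpha_1 \cdots \eta\, \alpha_{\ell-1}. \]

\begin{lemma}\label{lem:nonintegral}
There is a selection $\eta$ such that $\det(I - zP_\eta) \notin \mathbb Z[z]$.
\end{lemma}
\begin{proof}
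For each $k$, choose targets $p_k, q_k$ of $v_k$ that witness the link $(v_k,u_k,v_{k+1})$. Put $E_k = \delta_{v_k}^\top(\delta_{p_k} - \delta_{q_k})$. The states $v_k$ are distinct, so there is a selection $\eta_0$ that sends each $v_k$ to $q_k$. For $S \subset \{1,\dots,r\}$, the matrix $\eta_S = \eta_0 + \sum_{k \in S} E_k$ is again a selection. Write $P_S = P_{\eta_S}$. Set
\[ (X_t, \kappa_t) = \begin{cases} \bigl(\tfrac12(\Sigma - \eta_0),\, -\tfrac12\bigr) & \text{if } \ell \text{ divides } t, \\ (\eta_0,\, 1) & \text{otherwise.} \end{cases} \]
Then for $n \ge 1$,
\begin{equation}\label{eq:trace}
\tr P_S^n = \tr \prod_{t=0}^{n\ell - 1} \Bigl( X_t + \kappa_t \sum_{k \in S} E_k \Bigr) \alpha_t .
\end{equation}

Expand the product. One term contains no $E_k$ and does not depend on $S$. Every other term uses $E_{\lambda(t)}$ at the positions $t$ of a non-empty set, for some map $\lambda$ with values in $S$. Since each $E_k$ has rank one, such a term equals
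\begin{equation}\label{eq:term}
T(\lambda) = \prod_{t} \kappa_t\, \bigl(\delta_{p_{\lambda(t)}} - \delta_{q_{\lambda(t)}}\bigr)\, \alpha_t X_{t+1} \alpha_{t+1} \cdots X_{t'-1}\alpha_{t'-1}\, \delta_{v_{\lambda(t')}}^\top .
\end{equation}
Here $t$ runs over the domain of $\lambda$, and $t'$ is the next position of the domain modulo $n\ell$. Each $X_t$ is an average of selections. So a nonzero factor of \eqref{eq:term} gives a link, and a nonzero term gives a circuit of length $n\ell$. It follows that $\tr P_S^n$ does not depend on $S$ when $n < m$.

Now let $n = m$. By inclusion and exclusion, the sum
\[ D = \sum_S (-1)^{r - |S|} \tr P_S^m \]
equals the sum of $T(\lambda)$ over all placements onto $\{1,\dots,r\}$. By Lemma~\ref{lem:placement}, only the placements $\lambda_\rho$ can contribute. These are distinct for distinct $\rho \in \mathbb Z/\Lambda$. The sequences $X_t$, $\kappa_t$ and $\alpha_t$ have period $\ell$, so $T(\lambda_\rho)$ depends only on $\rho$ modulo $\ell$. Therefore
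\[ D/m = T(\lambda_0) + T(\lambda_1) + \dots + T(\lambda_{\ell-1}). \]
By Lemma~\ref{lem:rigid} and the choice of $p_k, q_k$, each factor of $T(\lambda_0)$ equals $\pm\kappa_t$. Thus $T(\lambda_0) = \pm 2^{-g}$, where $g$ is the number of $k$ such that $\ell$ divides $\tau_k$. We have $g \ge 1$ because $\tau_1 = 0$.

Suppose $0 < \rho < \ell$ and $T(\lambda_\rho) \ne 0$. By Lemma~\ref{lem:placement}, all $\kappa_t$ in this term equal $1$, and its links form an extremal circuit. Lemma~\ref{lem:rigid} then gives $T(\lambda_\rho) = \pm 1$. We conclude that $D/m$ is not an integer.

Let $c_S$ be the coefficient of $z^m$ in
\[ \det(I - zP_S) = \exp\Bigl(-\sum_{n \ge 1} \frac{z^n}{n} \tr P_S^n \Bigr). \]
Then $c_S + \frac1m \tr P_S^m$ is a polynomial in the traces of lower powers, so it does not depend on $S$. Hence $\sum_S (-1)^{r-|S|} c_S = -D/m$, and some $c_S$ is not an integer.
\end{proof}

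We can now prove the central result.

\begin{theorem}\label{thm:triple}
Let $\Phi: G \to H$ be a right-resolver. If some state branches over a bundle with at least three edges, then some recoloring of $\Phi$ has a nontrivial stable pair.
\end{theorem}
\begin{proof}
Choose $e_1,e_2,e_3$ in the bundle so that $N \ne \emptyset$. By Lemma~\ref{lem:no-circuit}, we may assume that circuits exist. Let $\eta$ be given by Lemma~\ref{lem:nonintegral}. Permute the colors $e_1,e_2,e_3$ at each $x \in V_i$ so that $x \cdot e_3 = x\eta$. For each $t$, choose a path $w_t$ that avoids the three edges and induces $\alpha_t$. Put
\[ w = w_0\, e_3\, w_1\, e_3 \cdots e_3\, w_{\ell-1}. \]
Make $V_i$ a binary system by giving $x$ the successors $x \cdot e_1 w$ and $x \cdot e_2 w$. Its transition matrix is $P_\eta$.

The path $w$ contains neither $e_1$ nor $e_2$. So exchanging these two colors at a state $x$ exchanges the two successors of $x$ and changes nothing else in the binary system. We can therefore recolor so that $e_1w$ and $e_2w$ act as the labeling $a,b$ given by Theorem~\ref{thm:eigen}. By Lemma~\ref{lem:basic}(1), the minimal images in $V_i$ for this recoloring form an invariant cover. Two of them are adjacent, and Lemma~\ref{lem:basic}(3) gives a nontrivial stable pair.
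\end{proof}

A double edge has no color to keep in reserve. For it we have the following weaker result. The idea of using the stationary vector, which is common to all colorings, goes back to Friedman \cite{Fri}.

\begin{theorem}\label{thm:double}
Let $\Phi: G \to H$ be a right-resolver. If exactly one, two or three states branch over some double edge, then some recoloring of $\Phi$ has a nontrivial stable pair.
\end{theorem}
\begin{proof}
Let $e_1,e_2$ be the two edges, from $i$ to $j$. Let $N$ be the set of branching states, and let $p_v \ne q_v$ be the targets of $v \in N$. Consider the $2^{|N|}$ colorings obtained by exchanging $e_1$ and $e_2$ at states of $N$. Suppose none of them has a nontrivial stable pair.

For one such coloring, let $T \subset \mathbb R^N$ be spanned by the indicator vectors of the sets $U \cap N$, where $U \subset V_i$ is a minimal image. If $u$ is a minimal path from $j$, then $e_1u$ and $e_2u$ both map $U$ bijectively onto $V_j \cdot u$. So the linear map $\delta_v \mapsto \delta_{v \cdot e_1u} - \delta_{v \cdot e_2u}$ vanishes on $T$. By Lemma~\ref{lem:basic}(2), the space $T$ contains no $\delta_v$.

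Let $\xi$ be the stationary vector of the simple random walk on $G$. It is positive and independent of the coloring. One step of the walk sends the indicator of a minimal image to an average of such indicators. Taking Ces\`aro limits shows that $\xi$ lies in their span. Hence $\xi|_N \in T$.

A subspace of $\mathbb R^N$ that is spanned by $0$-$1$ vectors, contains a positive vector, and contains no $\delta_v$ can exist only if $|N| \ge 2$. It is either the line of constant vectors or, when $|N| = 3$, one of the three planes on which one coordinate is the sum of the other two. A positive vector lies in at most one of these subspaces. So $T$ is the same for all our colorings. In each case there is a function $\varphi: V_i \to \{0, \pm1\}$, zero outside $N$ and orthogonal to $T$, that takes the value $1$ at exactly one state $v_0$.

Let $u$ be a path from $j$ to $i$. The sum of $\varphi$ over a minimal image is zero. Applying this to $U \cdot e_1u$ and $U \cdot e_2u$, and using $\xi|_N \in T$, we get
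\begin{equation}\label{eq:balance}
\sum_{v \in N} \xi(v) \bigl( \varphi(v \cdot e_1 u) - \varphi(v \cdot e_2 u) \bigr) = 0
\end{equation}
for each of the colorings.

We prove two statements by induction on the length of a path $u$ ending at $i$. First, the function $x \mapsto \varphi(x \cdot u)$ is the same for all the colorings. Second, if $u$ starts at $j$, then $\varphi(p_v \cdot u) = \varphi(q_v \cdot u)$ for all $v \in N$. The first statement is trivial for the empty path. For $u = eu'$, it follows from the two statements for $u'$. Given the first statement for $u$, exchanging the colors at $v$ changes the sign of the $v$-th term of \eqref{eq:balance} and leaves the other terms unchanged. So each term is zero, which is the second statement.

In particular, $p_v \cdot u = v_0$ implies $q_v \cdot u = v_0$. By Lemma~\ref{lem:basic}(4), the pair $p_v, q_v$ is stable, a contradiction.
\end{proof}

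\section{Minimal degree and the $O(G)$ conjecture}\label{sec:main}

This section deduces the main theorems by the induction on stability quotients used in \cite{CKK, Kari, Mac}.

\begin{definition}
A right-resolver $G \to H$ is \emph{tame} if at most three states branch over each double edge of $H$.
\end{definition}

Tameness depends only on the vertex map. If the adjacency matrix of $H$ has no entry equal to $2$, then every right-resolver onto $H$ is tame.

\begin{theorem}\label{thm:min-degree}
Let $\Phi: G \to H$ be a tame right-resolver. Then the least degree of a recoloring of $\Phi$ is $c(\Phi)$, and this is the degree of $\Theta: B \to H$. If $\Phi_0$ is a recoloring of least degree, then $\Psi_{\Phi_0}: G \to B$ has degree one.
\end{theorem}
\begin{proof}
We find a recoloring of degree $c(\Phi)$ by induction on the number of states. If no state branches, use Lemma~\ref{lem:merge}(1). Otherwise Theorem~\ref{thm:triple} or Theorem~\ref{thm:double} gives a recoloring with a nontrivial stable pair. By Lemma~\ref{lem:basic}(5), it factors as $\Delta \circ \Psi$, where $\Psi: G \to K$ has degree one and $K$ has fewer states than $G$.

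By Lemma~\ref{lem:merge}(2), the map $\Delta$ is tame and $c(\Delta) \le c(\Phi)$. By induction, $\Delta$ has a recoloring $\Delta_0$ of degree $c(\Delta)$. Then $\Delta_0 \circ \Psi$ is a recoloring of $\Phi$, and its degree is $c(\Delta)$ by Lemma~\ref{lem:degree}. By Lemma~\ref{lem:merge}(1), this degree equals $c(\Phi)$ and is the least possible.

For any recoloring $\Phi_0$ of this degree, Lemmas~\ref{lem:merge} and~\ref{lem:degree} give
\[ d(\Theta) = c(\Theta) \le c(\Phi) = d(\Phi_0) = d(\Theta)\, d(\Psi_{\Phi_0}). \]
It remains to show that $c(\Phi) \le d(\Theta)$. The induction above produces a recoloring $\Phi_1 = \Delta_1 \circ \Psi_1$ in which $\Psi_1: G \to K_1$ has degree one and no state of $K_1$ branches. The relation of having the same image in $K_1$ satisfies \eqref{eq:closure}, so it contains $\approx$. Hence $\Theta$ is the composition of a right-resolver $B \to K_1$ with $\Delta_1$. Therefore $d(\Theta) \ge d(\Delta_1) = d(\Phi_1) \ge c(\Phi)$. The displayed relations now give $d(\Theta) = c(\Phi)$ and $d(\Psi_{\Phi_0}) = 1$.
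\end{proof}

MacDonald \cite[Proposition 5.9]{Mac} showed that a graph has at most one degree one factor that is both bunchy and $\le_S$-minimal. The next proof includes a direct argument for this step.

\begin{theorem}\label{thm:OG}
Let $G$ be a strongly connected graph. Suppose that the adjacency matrix of $M(G)$ has no entry equal to $2$, or more generally that the right-resolvers $G \to M(G)$ are tame. Then
\begin{enumerate}
\item $B(G) \le_S G$, so the bunchy factor conjecture holds for $G$;
\item $\{K : K \le_S G\}$ has a unique minimal element, namely $O(G) = B(G)/{\sim_\Theta}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) This is Theorem~\ref{thm:min-degree} with $H = M(G)$.

(2) Let $K$ be a minimal element, and let $\Psi: G \to K$ have degree one. By Theorem~\ref{thm:MG}, we have $M(K) = M(G)$. Choose a right-resolver $\Delta: K \to M(G)$, and put $\Phi = \Delta \circ \Psi$. Then $\Phi$ is tame, and so is $\Delta$. By the minimality of $K$ and Lemma~\ref{lem:basic}(5), no recoloring of $\Delta$ has a nontrivial stable pair. By Theorems~\ref{thm:triple} and~\ref{thm:double}, no state of $K$ branches.

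Two states with the same image in $K$ are $\Phi$-stable, because $\Psi$ has degree one. Conversely, a $\Phi$-stable pair projects to a $\Delta$-stable pair, which is trivial. So the fibers of $\Psi$ are the classes of $\sim_\Phi$, and $K \cong G/{\sim_\Phi}$. Since no state of $K$ branches, $\sim_\Phi$ satisfies \eqref{eq:closure} and contains $\approx$.

If $x \sim_\Phi y$, then clearly $[x] \sim_\Theta [y]$ in $B(G)$. If $[x] \sim_\Theta [y]$, then every path has an extension that takes $x$ and $y$ to $\approx$-equivalent states. These are $\Phi$-stable, so a further extension merges them. Thus $x \sim_\Phi y$ if and only if $[x] \sim_\Theta [y]$. It follows that $K \cong B(G)/{\sim_\Theta}$.
\end{proof}

\begin{remark}
The graphs $M(G)$ and $B(G)$ and the stability relation can be computed in polynomial time \cite{AMT, Mac}. Under the hypothesis of Theorem~\ref{thm:OG}, the same is therefore true of $O(G)$.
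\end{remark}

\section{Examples}\label{sec:ex}

The two examples below explain the form of the proof. The first shows that the hypothesis of Theorem~\ref{thm:eigen} cannot be weakened to the existence of a cycle through an element with distinct successors.

\begin{example}
Let $Q = \{v,p,q\} \times \{0,1\}$. Give $(v,g)$ the successors $(p,g)$ and $(q,g)$. Let both successors of $(p,g)$ and of $(q,g)$ be $(v,g)$. Put $U = \{v\} \times \{0,1\}$. For every labeling, the sets $U$, $Ua$ and $Ub$ form an invariant cover by disjoint sets of size two. No two of them are adjacent. Here $\det(I - zP) = (1-z^2)^2$.
\end{example}

The second shows that the closed path may have to cross the bundle more than once.

\begin{example}
Let $H$ have vertices $i,j,k$, three edges $e_1,e_2,e_3$ from $i$ to $j$, an edge $\alpha$ from $j$ to $i$, and a path $\beta$ of the form $j \to k \to i$. Define $G$ by taking disjoint copies of
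\[ V_i = \{v,x,y\} \times \mathbb Z/2, \quad V_j = \{p_1,p_2,p_3,x,y\} \times \mathbb Z/2, \quad V_k = \{v,y\} \times \mathbb Z/2 \]
with the following actions.
\begin{itemize}
\item The edge $e_n$ sends $(v,g)$ to $(p_n,g)$ and sends the other states to their copies.
\item The edge $\alpha$ sends $(p_3,g)$ to $(x,g+1)$ and every other $(\cdot,g)$ to $(x,g)$.
\item The edge $j \to k$ sends $(x,g)$ to $(v,g)$ and every other $(\cdot,g)$ to $(y,g)$.
\item The edge $k \to i$ acts by inclusion.
\end{itemize}
The vertices of $H$ have distinct out-degrees, so $H = M(G)$. This graph is not a cycle, and $G$ is not weakly almost bunchy. The path $e_1\alpha e_1\beta$ has image $\{v\} \times \mathbb Z/2$, and all actions commute with $g \mapsto g+1$. So the degree is two.

For $w = \alpha$ and for $w = \beta$, the binary system defined by $e_1w$ and $e_2w$ has determinant $(1-z)^2$ under every recoloring. Now exchange $e_1$ and $e_3$ at $(v,0)$, and take $w = \alpha e_3 \beta$. The determinant becomes $(1-z)(1-\frac z2)$, so Theorem~\ref{thm:eigen} applies. In fact this recoloring already has degree one, since $e_1\alpha$ sends both $(v,0)$ and $(v,1)$ to $(x,1)$.
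\end{example}

\section{Measure fibers for codes of minimal degree}\label{sec:measure}

We finish by comparing the measure fibers of different recolorings. We use the following result of Yoo \cite[Theorem 5.4]{Yoo}. Let $\pi: X \to Y$ be a finite-to-one factor code and let $\nu$ be an ergodic measure on $Y$. Then $\nu$ has finitely many ergodic lifts $\mu$, each with a positive integer \emph{multiplicity} $m_\pi(\mu)$. For $\nu$-a.e.\ $y$, every point of $\pi^{-1}(y)$ is generic for one of these lifts, and exactly $m_\pi(\mu)$ of the points are generic for $\mu$. We write $m_\Phi$ for $m_{\pi_\Phi}$.

\begin{theorem}
Let $\Phi: G \to H$ be a tame right-resolver, and let $\Phi_0$ be a recoloring of least degree. Let $\nu$ be a fully supported ergodic measure on $X_H$. Then there is a map $F$ from the ergodic lifts of $\nu$ under $\pi_\Phi$ onto the ergodic lifts of $\nu$ under $\pi_{\Phi_0}$ such that, for each lift $\mu_0$ of the latter kind,
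\[ \sum_{F(\mu) = \mu_0} m_\Phi(\mu) = \frac{d(\Phi)}{c(\Phi)}\, m_{\Phi_0}(\mu_0). \]
In particular, $\Phi_0$ minimizes the number of ergodic lifts of every such $\nu$ among all recolorings, and all recolorings of least degree give the same list of multiplicities.
\end{theorem}
\begin{proof}
Write $\Phi = \Theta \circ \Psi$ with $\Psi = \Psi_\Phi$. By Theorem~\ref{thm:min-degree}, we have $d(\Psi) = d(\Phi)/c(\Phi)$. By the ergodic theorem, $\nu$-a.e.\ $y$ is doubly transitive. Each preimage of such a point in $X_B$ is doubly transitive, so it has $d(\Psi)$ preimages in $X_G$. A $\mu$-generic point maps to a $\pi_\Psi\mu$-generic point. Let $\zeta$ be an ergodic lift of $\nu$ to $X_B$. Counting the points of $\pi_\Phi^{-1}(y)$ whose image in $X_B$ is $\zeta$-generic gives
\begin{equation}\label{eq:mult}
\sum_{\pi_\Psi \mu = \zeta} m_\Phi(\mu) = d(\Psi)\, m_\Theta(\zeta).
\end{equation}

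The map $\Psi_{\Phi_0}$ has degree one, and $\zeta$-a.e.\ point is doubly transitive. So $\zeta$ has a unique lift $\mu_0$ through $\Psi_{\Phi_0}$. Equation \eqref{eq:mult} for $\Phi_0$ gives $m_{\Phi_0}(\mu_0) = m_\Theta(\zeta)$. Define $F(\mu)$ to be the lift of $\pi_\Psi\mu$ through $\Psi_{\Phi_0}$. Then \eqref{eq:mult} is the required formula, and it shows that $F$ is onto.
\end{proof}

Tameness was needed only to produce a stable pair. By Theorems~\ref{thm:triple} and~\ref{thm:double}, an arbitrary $\le_S$-minimal graph can branch only over double edges. Over each double edge, it has either no branching state or at least four. A positive answer to the following question would therefore remove the tameness hypothesis from all our results and prove both conjectures in full.

\begin{question}
Let $\Phi: G \to H$ be a right-resolver such that four or more states branch over some double edge. Must some recoloring of $\Phi$ have a nontrivial stable pair?
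\end{question}

\begin{thebibliography}{99}

\bibitem{AGW}
R.~L. Adler, L.~W. Goodwyn, and B.~Weiss, \emph{Equivalence of topological Markov shifts}, Israel J. Math. \textbf{27} (1977), 49--63.

\bibitem{AMT}
J.~Ashley, B.~Marcus, and S.~Tuncel, \emph{The classification of one-sided Markov chains}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 269--295.

\bibitem{BP}
M.-P. B\'eal and D.~Perrin, \emph{A quadratic algorithm for road coloring}, Discrete Appl. Math. \textbf{169} (2014), 15--29.

\bibitem{BF}
G.~Budzban and P.~Feinsilver, \emph{The generalized road coloring problem and periodic digraphs}, Appl. Algebra Engrg. Comm. Comput. \textbf{22} (2011), 21--35.

\bibitem{CKK}
K.~Culik~II, J.~Karhum\"aki, and J.~Kari, \emph{A note on synchronized automata and road coloring problem}, Internat. J. Found. Comput. Sci. \textbf{13} (2002), 459--471.

\bibitem{Fri}
J.~Friedman, \emph{On the road coloring problem}, Proc. Amer. Math. Soc. \textbf{110} (1990), 1133--1135.

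\bibitem{Kari}
J.~Kari, \emph{Synchronizing finite automata on Eulerian digraphs}, Theoret. Comput. Sci. \textbf{295} (2003), 223--232.

\bibitem{LM}
D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

\bibitem{Mac}
S.~MacDonald, \emph{The road problem and homomorphisms of directed graphs}, arXiv:2201.12942.

\bibitem{Mor}
T.~Morrison, \emph{A note on conjectures generalizing the road colouring theorem}, arXiv:2209.06304.

\bibitem{Tra}
A.~N. Trahtman, \emph{The road coloring problem}, Israel J. Math. \textbf{172} (2009), 51--60.

\bibitem{Yoo}
J.~Yoo, \emph{Multiplicity structure of preimages of invariant measures under finite-to-one factor maps}, arXiv:1612.08648.

\end{thebibliography}

\end{document}
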